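\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\newcommand{\fra}{\mathfrak a}
\newcommand{\fro}{\mathfrak o}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\hec}{\mathcal H(G,K)}
\newcommand{\SKX}{\mathcal S(K\backslash X)}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\Tr}{\operatorname{Tr}}
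\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}

\title{An elementary proof of the explicit formula\\ for spherical functions on the space of\\ $p$-adic unitary hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hironaka and Komori expressed the typical spherical function on the space $X$ of $p$-adic unitary hermitian matrices of size $2n$ by Hall--Littlewood polynomials of type $C_n$. We derive their formula from a single integral over a projective line, with no representation theory and no study of the non-open Borel orbits. Rationality, the functional equations and the location of the poles come out as consequences. We also give short proofs of the Cartan decomposition of $X$, the Hecke module structure of $\SKX$ and the Plancherel formula, and we correct the known basis of spherical functions at singular parameters.
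\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

When a $p$-adic reductive group $G$ with a maximal compact subgroup $K$ acts on a space $X$, the nonzero $K$-invariant joint eigenfunctions of the Hecke algebra $\hec$ are called spherical functions on $X$. The usual way to compute them goes back to Casselman and Shalika (\cite{Cas}, \cite{CS}) and uses intertwining operators of the unramified principal series. It was developed for homogeneous spaces by Hironaka (\cite{H1}, \cite{H2}), and for spherical varieties of split groups by Sakellaridis \cite{Sak}.

Hironaka and Komori \cite{HK} applied this method to unitary hermitian matrices of even size. Odd size and dyadic fields were treated afterwards in \cite{HK2} and \cite{H3}, again by way of functional equations. Corato-Zanarella \cite{CZ} has recovered the Hecke module structure of the Schwartz space by counting lattices and establishing straightening relations. In the present paper we prove the results of \cite{HK}, above all the explicit formula (Theorem~3), by a direct argument.

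Let $k'/k$ be an unramified quadratic extension of $p$-adic fields, $\calO'$ and $\calO$ the rings of integers, $\pi$ a prime element of $k$, and $q=\sharp(\calO/\pi\calO)$. We write $a^*$ for the conjugate transpose of a matrix $a$, and $j_m$ for the anti-diagonal permutation matrix of size $m$. With $j=j_{2n}$, put
\begin{gather*}
G=\{g\in GL_{2n}(k')\mid g^*jg=j\},\qquad K=G\cap GL_{2n}(\calO'),\\
X=X_n=\{x\in G\mid x^*=x,\ \det(t-xj)=(t^2-1)^n\},\qquad g\cdot x=gxg^*.
\end{gather*}
For $\lam\in\Lam_n^+=\{\lam\in\Z^n\mid\lam_1\ge\dots\ge\lam_n\ge0\}$, put
\[
x_\lam=\Diag(\pi^{\lam_1},\dots,\pi^{\lam_n},\pi^{-\lam_n},\dots,\pi^{-\lam_1}).
\]
The orbits are determined in \S1.

\medskip\noindent
{\bf Theorem 1} {\it
{\rm(1)} For odd $q$, one has $X=\bigsqcup_{\lam\in\Lam_n^+}K\cdot x_\lam$.

\noindent{\rm(2)} For even $q$, some $K$-orbit in $X$ has no diagonal element.

\noindent{\rm(3)} For every $q$, the number of $G$-orbits in $X$ is two, and the parity of $\sum_i\lam_i$ decides which of them contains $x_\lam$.}

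\medskip
In Theorems 2 to 4 we take $q$ odd, as in \cite{HK}. Let $d_i(y)$ be the lower right principal minor of size $i$ of $y$. Fix $\iota\in\C$ with $q^\iota=-1$, and set
\begin{equation}\label{def}
\omega(x;z)=\int_K\prod_{i=1}^n\abs{d_i(h\cdot x)}^{s_i+\ve_i}\,dh,
\end{equation}
where the integrand is read as $0$ if one of the minors vanishes, and
\[
s_i=z_{i+1}-z_i,\quad \ve_i=-1+\iota\quad(i<n),\qquad s_n=-z_n,\quad \ve_n=-\tfrac12+\iota .
\]
The integrand is bounded when all $\operatorname{Re}(s_i+\ve_i)\ge0$. The Weyl group $W$ acts on $z\in\C^n$ by permutations and sign changes. The positive roots of type $C_n$ are $\Sigma_s^+=\{e_i\pm e_r\mid i<r\}$ and $\Sigma_\ell^+=\{2e_i\}$. With $\pair{\mu}{z}=\sum_i\mu_iz_i$, we set
\begin{gather*}
G(z)=\prod_{\alpha\in\Sigma_s^+}\frac{1+q^{\pair\alpha z}}{1-q^{\pair\alpha z-1}},\qquad
c(z)=\prod_{\alpha\in\Sigma_s^+}\frac{1+q^{\pair\alpha z-1}}{1-q^{\pair\alpha z}}
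\prod_{\alpha\in\Sigma_\ell^+}\frac{1-q^{\pair\alpha z-1}}{1-q^{\pair\alpha z}},\\
Q_\lam(z)=\sum_{\sigma\in W}\sigma\bigl(q^{-\pair\lam z}c(z)\bigr),\qquad
w_m(t)=\prod_{i=1}^m(1-t^i),\\
c_\mu=(-1)^{\sum_i\mu_i(n-i+1)}q^{-\sum_i\mu_i(n-i+\frac12)}\qquad(\mu\in\Z^n),\\
\calR=\C[q^{\pm z_1},\dots,q^{\pm z_n}]^W,\qquad \calR_0=\C[q^{\pm2z_1},\dots,q^{\pm2z_n}]^W .
\end{gather*}
The next two theorems are proved together in \S3.

\medskip\noindent
{\bf Theorem 2} {\it
For $x\in X$, the integral \eqref{def} is a rational function of $q^{z_1},\dots,q^{z_n}$, and $G(z)\,\omega(x;z)\in\calR$. For $\sigma\in W$,
\[
\omega(x;z)=\Gamma_\sigma(z)\,\omega(x;\sigma(z)),\qquad
\Gamma_\sigma(z)=\prod_{\substack{\alpha\in\Sigma_s^+\\-\sigma(\alpha)\in\Sigma_s^+}}
\frac{1-q^{\pair\alpha z-1}}{q^{\pair\alpha z}-q^{-1}} .
\]}

\noindent
{\bf Theorem 3} (Explicit formula) {\it For $\lam\in\Lam_n^+$,
\[
\omega(x_\lam;z)=\frac{(1-q^{-2})^n}{w_{2n}(-q^{-1})}\cdot\frac{c_\lam\,Q_\lam(z)}{G(z)} .
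\]}

The proof runs as follows. Let $\Phi(x)$ be the integral \eqref{def} taken only over the principal congruence subgroup of level $\pi$. At $x_\lam$ it is the monomial $c_\lam q^{-\pair\lam z}$. A calculation on a projective line shows that $\sum_\sigma\sigma(c(z)\Phi(x))$ does not change when $x$ is moved by a rank one subgroup of $K$. So this sum is constant on $K\cdot x$, and its average over $K$ is a known constant times $G(z)\,\omega(x;z)$.

This replaces four ingredients of \cite{HK}: the functional equations imported from hermitian forms, the convex hull argument for holomorphy, the general formula \cite[Theorem 2.6]{H2} for a vector of $2^n$ finer spherical functions, and the verification of its hypothesis on the stabilizers of non-open Borel orbits. We quote only the classification of hermitian forms, the standard decompositions of $G$ and $K$, the Satake isomorphism, and the facts on root systems listed in Appendix~A.

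Starting from an integral over a small subgroup is Casselman's idea, and the shape of our Theorem~\ref{sym} is that of Hironaka's general formula. The operators $\calD_i$ of \S2 are conjugates of the idempotents attached to Demazure--Lusztig operators. Recursions by such operators are known for Whittaker functions and other unique models (\cite{BBL}, \cite{BBF}) and for the Satake transform \cite{BKP}. What we add is the observation that on $X$ the rank one relation holds at every point and can be checked by hand, so that it gives the formula with no multiplicity statement and no Hecke algebra relations.

In \S4 we consider the space $\SKX$ of compactly supported $K$-invariant functions and the transform
\[
F(\vphi)(z)=\int_X\vphi(x)\Psi(x;z)\,dx,\qquad \Psi(x;z)=\omega(x;z)/\omega(1_{2n};z),
\]
where $dx$ is a $G$-invariant measure. The Satake isomorphism $\lam_z:\hec\to\calR_0$ makes $\calR$ an $\hec$-module. On the torus $\fra^*$ given by $\abs{q^{z_1}}=\dots=\abs{q^{z_n}}=1$, with Haar probability measure $dz$, set
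\[
d\mu(z)=\frac1{2^nn!}\cdot\frac{w_n(-q^{-1})^2}{(1+q^{-1})^n}\cdot\frac{dz}{\abs{c(z)}^2}.
\]
Finally, with $n_\ell=\sharp\{i\mid\lam_i=\ell\}$, set
\[
w_\lam=\frac{w_{n_0}(-q^{-1})^2\prod_{\ell\ge1}w_{n_\ell}(-q^{-1})}{w_n(-q^{-1})^2}.
\]

\noindent
{\bf Theorem 4} {\it
{\rm(1)} $F:\SKX\to\calR$ is an isomorphism of $\hec$-modules, and these modules are free of rank $2^n$.

\noindent{\rm(2)} Every spherical function has eigenvalue $\lam_z$ for some $z$. For every $z$ the eigenspace has dimension $2^n$, and the functions $\Psi_\nu(\,\cdot\,;z)$ defined by \eqref{Psinu} are a basis. The functions $\Psi(\,\cdot\,;z+u)$, $u\in\{0,\iota\}^n$, are a basis if and only if the $2n$ numbers $\pm(q^{z_i}+q^{-z_i})$ are distinct.

\noindent{\rm(3) (Plancherel formula)} One can normalize $dx$ so that $\vol(K\cdot x_\lam)=c_\lam^{-2}w_\lam^{-1}$ for all $\lam\in\Lam_n^+$. Then
\[
\int_X\vphi(x)\overline{\psi(x)}\,dx=\int_{\fra^*}F(\vphi)(z)\overline{F(\psi)(z)}\,d\mu(z)\qquad(\vphi,\psi\in\SKX).
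\]}

In \cite[Theorem 4(2)]{HK} the functions $\Psi(\,\cdot\,;z+u)$ are said to be a basis for all $z$. That clause needs the restriction given above (Remark~\ref{singular}). This is the only point where our statements depart from theirs.

\medskip
Throughout, $v_\pi$ is the valuation, $\abs\pi=q^{-1}$, and $N$, $\Tr$ are the norm and trace of $k'/k$. Haar measures on compact groups have mass $1$. The norm maps $\calO'^\times$ onto $\calO^\times$ and $1+\pi\calO'$ onto $1+\pi\calO$. By \cite{Jac}, a nondegenerate hermitian matrix of size $m$ is $GL_m(\calO')$-equivalent to a diagonal matrix of powers of $\pi$, and its $GL_m(k')$-class is determined by the parity of $v_\pi(\det)$. From \S2 on, $q$ is odd.

\section{The space $X$ and its orbit decompositions}

Give the space $V=k'^{2n}$ of row vectors the form $(v,w)=vjw^*$. The map $x\mapsto\theta=xj$ identifies $X$ with the set of self-adjoint involutions of $V$ of trace $0$, and turns the action of $G$ into conjugation. One has $vxw^*=(v\theta,w)$. An element $h\in K$ is the same thing as a basis of $\calO'^{2n}$ with Gram matrix $j$, namely its rows, and $h\cdot x$ is the Gram matrix of $(v\theta,w)$ in that basis.

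\begin{lem}\label{split}
Let $q$ be odd, $L\neq0$ a unimodular hermitian $\calO'$-lattice of rank $2n$, and $\theta$ a self-adjoint involution of $L\otimes k'$ of trace $0$. There are $\ell\ge0$ and an isotropic $v\in L$ such that $v'=\pi^\ell v\theta$ lies in $L$ and $(v',v)=1$.
\end{lem}

\begin{proof}
Let $\ell$ be the least integer for which $\beta=\pi^\ell\theta$ maps $L$ into itself. Then $\beta\not\equiv0\pmod\pi$, and $\ell\ge0$ because $\beta^2=\pi^{2\ell}$. If $\beta$ were congruent to a scalar $b$, then $b$ would be a unit, so $\ell=0$ and $(t^2-1)^n\equiv(t-b)^{2n}$. This is impossible for odd $q$.

Take an orthonormal basis $(u_r)$ of $L$, and put $b_{rt}=(u_r\beta,u_t)$. For $r\ne t$ and $N(a)=-1$, the vector $v=u_r+au_t$ is isotropic and
\[
(v\beta,v)=b_{rr}-b_{tt}+\Tr(ab_{tr}).
\]
Suppose that all these values are divisible by $\pi$. Comparing $a$ with $-a$ gives $b_{rr}\equiv b_{tt}$ and $\Tr(ab_{tr})\equiv0$. Now $a$ runs over $q+1$ residue classes, while only $q$ classes have trace $0$. Hence $b_{tr}\equiv0$, and $\beta$ is congruent to a scalar, a contradiction. So some $(v\beta,v)$ lies in $\calO^\times$, and we make it $1$ by multiplying $v$ by a unit.
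\end{proof}

\begin{proof}[Proof of Theorem 1]
(1) Apply Lemma~\ref{split} to $L=\calO'^{2n}$. On the pair $v',v$, the form $(\ ,\ )$ has Gram matrix $j_2$, and the form given by $x$ has Gram matrix $\Diag(\pi^\ell,\pi^{-\ell})$. The lattice spanned by the pair is unimodular, so it is an orthogonal summand of $L$. The involution $\theta$ preserves the plane $k'v'+k'v$ and has trace $0$ there, so the same is true of the orthogonal complement. By induction $L$ is an orthogonal sum of $n$ such lattices, and on ordering the basis we find $x_\lam\in K\cdot x$ for some $\lam\in\Lam_n^+$. The elementary divisors of $x$ determine $\lam$.

(2) Let $\theta$ have matrix $\Diag(1_n,-1_n)$ in an orthonormal basis of $\calO'^{2n}$. For even $q$ we get $x\equiv j\pmod\pi$. As noted in \cite{H3}, this congruence holds on all of $K\cdot x$, since $K$ fixes $j$. It excludes diagonal matrices.

(3) The $G$-orbit of $x$ is given by the isometry classes of the eigenspaces in $V=V_+\perp V_-$, that is, by the parities of $v_\pi(\det V_\pm)$. The two parities agree, because $\det j$ is a unit. For $x_\lam$, the space $V_+$ has an orthogonal basis of vectors $v+v\theta$ of norms $2\pi^{-\lam_i}$, where $v$ runs over the last $n$ unit vectors. So both parities occur, according to that of $\sum_i\lam_i$.
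\end{proof}

\section{The spherical function $\omega(x;z)$ and rank one subgroups}

{\bf 2.1.} Let $\eta(y)$ be the integrand of \eqref{def} at $y\in X$. If no $d_i(y)$ with $i\le n$ vanishes, then
\begin{equation}\label{eta}
\eta(y)=c_\mu\,q^{-\pair\mu z},\qquad\text{where }\ v_\pi(d_i(y))=-(\mu_1+\dots+\mu_i).
\end{equation}
Otherwise $\eta(y)=0$. Let $B$ be the upper triangular subgroup of $G$. From $d_i(b\cdot y)=N(d_i(b))\,d_i(y)$ we get
\begin{equation}\label{Beq}
\eta(b\cdot y)=\eta(y)\prod_{r=1}^n\abs{N(b_{rr})}^{z_r+n-r+\frac12}\qquad(b\in B).
\end{equation}

To let $W$ act without regard to convergence, we use formal series modulo torsion, a device familiar from lattice point counting (cf.\ \cite[Ch.~VIII]{Bar}). Let $\calA=\C[q^{\pm z_1},\dots,q^{\pm z_n}]$, with field of fractions $\calF$. Let $\calM$ be the $\calA$-module of all formal sums $\sum_{\mu\in\Z^n}a_\mu q^{-\pair\mu z}$. By \eqref{eta}, an integral of $\eta$ over a compact group defines an element of $\calM$, coefficient by coefficient. Such integration commutes with $W$ and with multiplication by $\calA$. Identities with denominators are meant in $\calM_\calF=\calF\otimes_\calA\calM$. This space contains $\calF$ and carries the diagonal action of $W$. An element of $\calM$ vanishes in $\calM_\calF$ exactly when a nonzero element of $\calA$ kills it.

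With the normal subgroup $K'=\{u\in K\mid u\equiv1_{2n}\pmod\pi\}$, we define elements of $\calM$ by
\[
\omega(x)=\int_K\eta(h\cdot x)\,dh,\qquad \Phi(x)=\int_{K'}\eta(u\cdot x)\,du .
\]

Fix $i$ with $1\le i\le n$ for the rest of this section. Let $\tau_i\in W$ be the reflection in the simple root $\alpha_i$, where $\alpha_i=e_i-e_{i+1}$ for $i<n$ and $\alpha_n=2e_n$. Put $T=q^{-s_i}$, so that $\tau_i(T)=T^{-1}$, and use the following notation.
\[
\begin{array}{c|cccc}
 & K_i & \fro & q_i & g_i\\ \hline
i<n & GL_2(\calO') & \calO' & q^2 & (1+T)/(1-q^{-1}T)\\
i=n & U(j_2)\cap GL_2(\calO') & \{t\in\calO'\mid\Tr t=0\} & q & 1
\end{array}
\]
Here $q_i=[\fro:\pi\fro]$. We embed $K_i$ in $K$ by
\[
h\mapsto\begin{cases}
\Diag(1_{i-1},\,j_2h^{*-1}j_2,\,1_{2n-2i-2},\,h,\,1_{i-1})&(i<n),\\
\Diag(1_{n-1},\,h,\,1_{n-1})&(i=n).\end{cases}
\]
Set
\[
\gamma_i=\frac{1-q_i^{-1}T^2}{1-T^2},\qquad\kappa_i=g_i\gamma_i,\qquad
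\calD_i\xi=\frac{\kappa_i\xi+\tau_i(\kappa_i\xi)}{(1+q_i^{-1})\,g_i}\quad(\xi\in\calM_\calF).
\]
Thus $g_i$ and $\kappa_i$ are the factors of $G(z)$ and $c(z)$ belonging to $\alpha_i$. Since $\gamma_i+\tau_i(\gamma_i)=1+q_i^{-1}$, we have
\begin{equation}\label{idem}
\calD_i\xi=\xi\iff g_i\xi\text{ is $\tau_i$-invariant},\qquad\text{and hence}\qquad \calD_i^2=\calD_i .
\end{equation}
The aim of this section is the following relation.

\begin{prop}\label{rank1}
For every $x\in X$, one has $\ \displaystyle\calD_i\Phi(x)=\int_{K_i}\Phi(h\cdot x)\,dh$.
\end{prop}

\noindent
{\bf 2.2.} We first describe $\eta$ on a $K_i$-orbit. For $m\ge0$ and a primitive vector $v=(v_1,v_2)\in\calO'^2$, put
\[
E_m(v)=\rho^{\,v_\pi(\pi^mN(v_1)+N(v_2))},\qquad \rho=\abs\pi^{s_i+\ve_i}=-q_i^{1/2}T,\qquad\rho^\infty=0 .
\]

\begin{lem}\label{orbit}
A $K_i$-orbit in $X$ on which $\eta$ is not identically zero contains a point $y_0$ with
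\[
\eta(h\cdot y_0)=E_m(h_{21},h_{22})\,\eta(y_0)\quad(h\in K_i),\qquad \tau_i(\eta(y_0))=T^m\eta(y_0),
\]
for some $m\ge0$, which is even if $i=n$.
\end{lem}

\begin{proof}
Take $y$ in the orbit with $\eta(y)\ne0$. For $r\le n$ and $r\neq i$, the action of $K_i$ multiplies $d_r$ by units. Write the lower right block of $y$ of size $i+1$ as $\left(\begin{smallmatrix}A&C\\C^*&D\end{smallmatrix}\right)$ with $A$ of size $2$, and put $y'=A-CD^{-1}C^*$. Then, with $d_0=1$,
\[
(h\cdot y)'=hy'h^*,\qquad d_i(y)=d_{i-1}(y)\,y'_{22},\qquad d_{i+1}(y)=d_{i-1}(y)\det y' .
\]
So the first assertion holds as soon as $y_0'=\pi^a\Diag(\pi^m,1)$ for some $a\in\Z$.

If $i<n$, then $y'$ is nondegenerate, and such a $y_0$ exists by diagonalization. Its exponent $\mu$ in \eqref{eta} has $\mu_i-\mu_{i+1}=m$. As $T=q^{z_i-z_{i+1}}$, this is the second assertion.

If $i=n$, we claim that $y'\in X_1$. Let $\theta=yj$, and let $I\subset V$ be the isotropic subspace spanned by the last $n-1$ unit vectors. The last $n+1$ unit vectors span $I^\perp$. The orthogonal complement of $I$ in $I^\perp$ for the form given by $y$ is $P=(I+I\theta)^\perp$. It has a basis congruent modulo $I$ to the two middle unit vectors, in which $(\ ,\ )$ and the form given by $y$ have Gram matrices $j_2$ and $y'$. Thus $V=P\perp(I\oplus I\theta)$, and $\theta$ preserves both summands and has trace $0$ on the second. Hence $\theta|_P$, whose matrix is $y'j_2$, is a self-adjoint involution of trace $0$, as claimed. By Theorem~1(1) for $X_1$ we may take $y_0'=\Diag(\pi^\ell,\pi^{-\ell})$ with $\ell\ge0$. Then $m=2\ell=2\mu_n$ and $T=q^{z_n}$, which gives the second assertion.
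\end{proof}

Let $\PP$ be the set of bottom rows of elements of $K_i$, up to units. It is covered by the charts $(1:t)$ and $(t:1)$ with $t\in\fro$. The group $K_i$ contains $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$ for $t\in\fro$, which translate the charts, and $j_2$, which exchanges them. So the invariant measure on $\PP$ can be normalized to be $dt$ in both charts. Reduction modulo $\pi$ divides $\PP$ into $q_i+1$ {\it discs}, each of measure $q_i^{-1}$. For a function of the bottom row, the mean over $K_i$ is its mean over $\PP$. In the same way, by invariance under translations by $\pi\fro$, the mean over a coset of $K_i\cap K'$ is its mean over one disc.

The next lemma contains the only integral that we have to evaluate. Its values are known from the theory of binary hermitian forms and from \cite[Proposition 2.4]{HK}. One recursion gives both cases.

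\begin{lem}\label{line}
Let $m\ge0$, with $m$ even if $i=n$, and put $Z_m=\int_\PP E_m\in\C[[T]]$.

{\rm(i)} On all the discs where $E_m$ is not identically $1$, it has the same mean value. This value, multiplied by $1+T$, is a polynomial in $T$.

{\rm(ii)} $g_iZ_m=\kappa_i+T^m\tau_i(\kappa_i)$.
\end{lem}

\begin{proof}
Since $E_m=1$ on the disc of $(0:1)$, we have
\[
Z_m=q_i^{-1}+\int_\fro\rho^{\,v_\pi(\pi^m+N(t))}\,dt .
\]
For $m\ge1$, we have $E_m=1$ outside the disc of $(1:0)$, and the mean on that disc is $q_i(Z_m-1)$. For $m\ge2$, replacing $t$ by $\pi t$ on that disc gives $Z_m=1+T^2(Z_{m-2}-q_i^{-1})$, that is,
\[
Z_m-\gamma_i=T^2(Z_{m-2}-\gamma_i).
\]
So (i) and (ii) pass from $m-2$ to $m$, and three cases remain.

Let $i=n$ and $m=0$. Then $1+N(t)=(1+t)(1-t)$ is a unit, since each factor has trace $2$. Hence $E_0=1$ and $Z_0=1+q^{-1}=\gamma_n+\tau_n(\gamma_n)$.

Let $i<n$. Then $\kappa_i=(1+q^{-1}T)/(1-T)$, and the right side of (ii) is $1+T$ for $m=1$ and $1-q^{-1}$ for $m=0$. For $m=1$ we have $Z_1=1+q^{-2}\rho=1-q^{-1}T$, as required. For $m=0$ we have $E_0=1$ outside the $q+1$ discs where $N(t)\equiv-1$. On each of these, $1+N(t)$ is uniformly distributed in $\pi\calO$, because $N:1+\pi\calO'\to1+\pi\calO$ is a surjective homomorphism. The mean of $E_0$ there is
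\[
\sum_{r\ge1}(q-1)q^{-r}(-qT)^r=-\frac{(q-1)T}{1+T}.
\]
Therefore
\[
Z_0=q^{-2}\Bigl(q^2-q-\frac{(q^2-1)T}{1+T}\Bigr)=(1-q^{-1})\frac{1-q^{-1}T}{1+T}=\frac{1-q^{-1}}{g_i}.\qedhere
\]
\end{proof}

\noindent
{\bf 2.3.} We now combine the two lemmas.

\begin{proof}[Proof of Proposition~\ref{rank1}]
For $y\in X$ put
\[
\xi(y)=\int_{K_i\cap K'}\eta(h\cdot y)\,dh,\qquad\zeta(y)=\int_{K_i}\eta(h\cdot y)\,dh .
\]
We claim that $\calD_i\xi(y)=\zeta(y)$. This is trivial if $\eta$ vanishes on $K_i\cdot y$. Otherwise take $y_0$ and $m$ from Lemma~\ref{orbit}. By Lemma~\ref{line}(ii),
\[
\zeta(y)=\frac{Z_m\,\eta(y_0)}{1+q_i^{-1}}=\calD_i\eta(y_0),
\]
and so $\calD_i\zeta(y)=\zeta(y)$ by \eqref{idem}. Now $\xi(y)$ is $\eta(y_0)$ times the mean of $E_m$ over a disc. If $E_m=1$ on that disc, the claim is the formula just displayed. If not, Lemma~\ref{line}(i) gives
\[
\zeta(y)=(1-a)\,\eta(y_0)+a\,\xi(y),
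\]
where $a>0$ is the proportion of discs on which $E_m$ is not identically $1$. Applying $\calD_i$ gives $\zeta(y)=(1-a)\zeta(y)+a\,\calD_i\xi(y)$, and the claim follows.

In order to integrate, we clear denominators. Choose $b_0\ne0$, $b_1$, $b_2$ in $(1+T)\calA$ with $b_0\calD_i=b_1+b_2\tau_i$. They do not depend on $y$. By Lemma~\ref{line}(i), the element
\[
b_1\,\xi(y)+b_2\,\tau_i(\xi(y))-b_0\,\zeta(y)
\]
of $\calM$ lies in $\calA$. It vanishes in $\calM_\calF$ by the claim, so it is zero. Put $y=u\cdot x$ and integrate over $u\in K'$. Then $\xi$ gives $\Phi(x)$, and $\zeta$ gives $\int_{K_i}\Phi(h\cdot x)\,dh$ because $K_i$ normalizes $K'$. Division by $b_0$ finishes the proof.
\end{proof}

\section{The explicit formula for $\omega(x;z)$}

{\bf 3.1.} For $\xi\in\calM_\calF$, put $S\xi=\sum_{\sigma\in W}\sigma(c(z)\,\xi)$.

\begin{thm}\label{sym}
For every $x\in X$, one has in $\calM_\calF$
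\[
S\Phi(x)=\frac{w_{2n}(-q^{-1})}{(1-q^{-2})^n}\,G(z)\,\omega(x).
\]
\end{thm}

\begin{proof}
The reflection $\tau_i$ permutes the positive roots other than $\alpha_i$ and preserves their lengths. So it fixes $c(z)/\kappa_i$ and $G(z)/g_i$. Grouping the terms for $\sigma$ and $\sigma\tau_i$, we obtain
\[
S\xi=(1+q_i^{-1})\sum_{\sigma\in W/\langle\tau_i\rangle}\sigma\Bigl(\frac{c(z)}{\kappa_i}\,g_i\,\calD_i\xi\Bigr).
\]
By Proposition~\ref{rank1}, the function $x\mapsto\calD_i\Phi(x)$ is $K_i$-invariant. Hence $x\mapsto S\Phi(x)$ is invariant under every $K_i$. By \eqref{Beq}, $\Phi$ itself is invariant under the Iwahori subgroup $U=(B\cap K)K'$. These groups generate $K$, by the Bruhat decomposition $K=\bigcup_{\sigma\in W}U\sigma U$ and because $j_2\in K_i$ represents $\tau_i$. So $S\Phi$ is constant on $K\cdot x$. Since $\omega(x)$ is the finite average of $\Phi(h\cdot x)$ over $h\in K'\backslash K$, it follows that
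\[
S\Phi(x)=S\omega(x).
\]
Taking the same average in Proposition~\ref{rank1} gives $\calD_i\omega(x)=\omega(x)$. By \eqref{idem}, $G(z)\,\omega(x)$ is then fixed by every $\tau_i$, hence by $W$. Therefore
\[
S\omega(x)=G(z)\,\omega(x)\sum_{\sigma\in W}\sigma\bigl(c(z)/G(z)\bigr),
\]
and the last sum is the constant \eqref{const}.
\end{proof}

\noindent
{\bf 3.2.} It remains to evaluate $\Phi$ at $x_\lam$.

\begin{proof}[Proof of Theorems 2 and 3]
For $u\in K'$, the Cauchy--Binet formula gives
\[
d_i(u\cdot x_\lam)=\sum_{\sharp J=i}N(u_J)\prod_{r\in J}(x_\lam)_{rr},
\]
where $u_J$ is the minor of $u$ in the last $i$ rows and the columns $J$. This minor is a unit if $J$ consists of the last $i$ indices, and is divisible by $\pi$ otherwise. The valuations of the diagonal entries of $x_\lam$ are non-increasing, so the sum has valuation $-(\lam_1+\dots+\lam_i)$. By \eqref{eta},
\[
\Phi(x_\lam)=c_\lam q^{-\pair\lam z},\qquad S\Phi(x_\lam)=c_\lam Q_\lam(z).
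\]
Theorem~\ref{sym} now gives the formula of Theorem~3 in $\calM_\calF$. This means that $a\,\omega(x_\lam)=b$ in $\calM$ for some $a,b\in\calA$, $a\ne0$, such that $b/a$ is the asserted rational function. When all $\operatorname{Re}(s_i+\ve_i)\ge0$, the series $\omega(x_\lam)$ converges absolutely to $\omega(x_\lam;z)$, so the same identity holds for the integral. This proves Theorem~3.

Since $Q_\lam\in\calR$ (Appendix~A), Theorem~1(1) shows that $G(z)\,\omega(x;z)\in\calR$ for every $x\in X$. So the functional equation holds with the factor $G(\sigma(z))/G(z)$. For $g(t)=(1+t)/(1-q^{-1}t)$ we have $g(t^{-1})/g(t)=(1-q^{-1}t)/(t-q^{-1})$, and hence this factor is $\Gamma_\sigma(z)$.
\end{proof}

\section{Spherical Fourier transform and Plancherel formula}

We deduce Theorem~4 from Theorem~3. Part (1), and the use of self-adjointness in part (3), follow \cite[\S4]{HK} in a shortened form.

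The Hecke algebra acts by $(f*\psi)(x)=\int_Gf(g)\psi(g^{-1}\cdot x)\,dg$. One has $f(g^{-1})=f(g)$, since every double coset of $K$ contains some $x_\lam$, and $jx_\lam j=x_\lam^{-1}$. In the domain of convergence, the decomposition $G=BK$ and \eqref{Beq} give
\begin{gather*}
(f*\omega)(x;z)=\int_Gf(g)\,\eta(g\cdot x)\,dg=\lam_z(f)\,\omega(x;z),\\
\lam_z(f)=\int_Bf(b)\prod_{r=1}^n\abs{N(b_{rr})}^{z_r+n-r+\frac12}\,db,
\end{gather*}
where $db$ is the left Haar measure with $\vol(B\cap K)=1$. The map $\lam_z$ is the Satake isomorphism of $\hec$ onto $\calR_0$ (\cite{Sat}). Since $Q_{\bf0}$ is a nonzero constant, Theorem~3 gives
\begin{equation}\label{Psi}
\Psi(x_\lam;z)=c_\lam Q_\lam(z)/Q_{\bf0}\in\calR,
\end{equation}
and $f*\Psi=\lam_z(f)\Psi$ holds for all $z$.

The $K$-orbits in $X$ are open and compact, being cut out by elementary divisors. The stabilizers $U(V_+)\times U(V_-)$ in $G$ are unimodular. So each of the two $G$-orbits has an invariant measure, unique up to a positive factor. The pairing $\int_X\vphi\psi\,dx$ identifies the space of all $K$-invariant functions with the dual of $\SKX$, and each $f\in\hec$ is symmetric for it. We write $\ch_\lam$ for the characteristic function of $K\cdot x_\lam$.

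\begin{proof}[Proof of Theorem 4]
(1) By symmetry, $F(f*\vphi)=\lam_z(f)F(\vphi)$. By \eqref{Psi}, $F$ takes the basis $(\ch_\lam)$ of $\SKX$ to nonzero multiples of the basis $(Q_\lam)$ of $\calR$. By Appendix~A, $\calR$ has an $\calR_0$-basis $(m_\nu)_{\nu\in M}$ with $\sharp M=2^n$.

(2) With $y_i=q^{z_i}+q^{-z_i}$ we have
\[
\calR=\C[y_1,\dots,y_n]^{S_n},\qquad\calR_0=\C[y_1^2,\dots,y_n^2]^{S_n}.
\]
So every character of $\calR_0$ is the evaluation at some $z$. Let $\mathfrak m_z$ be its kernel. By (1), the eigenspace is the dual of $\calR/\mathfrak m_z\calR$, which has the basis $(m_\nu)$. Define $\Psi_\nu(x;\,\cdot\,)\in\calR_0$ by
\begin{equation}\label{Psinu}
\Psi(x;z)=\sum_{\nu\in M}\Psi_\nu(x;z)\,m_\nu(z).
\end{equation}
Then $\int_X\vphi(x)\Psi_\nu(x;z)\,dx$ is the coefficient of $m_\nu$ in $F(\vphi)$, evaluated at $z$. Thus the $\Psi_\nu(\,\cdot\,;z)$ are the dual basis.

In the same way, $\Psi(\,\cdot\,;z+u)$ corresponds to the character of $\calR$ given by evaluation at $z+u$. These $2^n$ characters are linearly independent exactly when they are distinct, that is, when the $2^n$ unordered tuples $\{\pm y_1,\dots,\pm y_n\}$ are distinct. This holds if the $2n$ numbers $\pm y_i$ are distinct. It fails if $y_i=0$ for some $i$, or $y_i=\pm y_r$ for some $i\neq r$.

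(3) Write $\pair{\ }{\ }_X$ and $\pair{\ }{\ }_\calR$ for the inner products defined by $dx$ and $d\mu$. By \eqref{Psi} and \eqref{orth},
\begin{equation}\label{ratio}
\pair{F\ch_\lam}{F\ch_\nu}_\calR=r_\lam\pair{\ch_\lam}{\ch_\nu}_X,\qquad r_\lam=c_\lam^2w_\lam\vol(K\cdot x_\lam),
\end{equation}
and both sides vanish for $\lam\ne\nu$. Suppose that $x_\nu=g\cdot x_\lam$, and let $f$ be the characteristic function of $KgK$. The polynomial $\lam_z(f)$ has real coefficients and is even in $z$, so it is real on $\fra^*$. Hence
\begin{align*}
r_\nu\pair{f*\ch_\lam}{\ch_\nu}_X&=\pair{\lam_z(f)F\ch_\lam}{F\ch_\nu}_\calR\\
&=\pair{F\ch_\lam}{\lam_z(f)F\ch_\nu}_\calR=r_\lam\pair{\ch_\lam}{f*\ch_\nu}_X .
\end{align*}
The two inner products on $X$ are equal, and they are positive because $(f*\ch_\lam)(x_\nu)\ge\vol(gK)$. So $r_\lam$ is constant on each $G$-orbit, and we may rescale $dx$ on the two orbits to make every $r_\lam$ equal to $1$. This gives the stated volumes, and \eqref{ratio} becomes the Plancherel formula on a basis of $\SKX$.
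\end{proof}

\begin{rem}\label{singular}\rm
The restriction in Theorem~4(2) is already needed for $n=1$. If $q^z=\sqrt{-1}$, then $q^{z+\iota}=q^{-z}$, and therefore $\Psi(x;z+\iota)=\Psi(x;z)$ for all $x$.
\end{rem}

\appendix
\section{Root systems and Hall--Littlewood polynomials}

Here are the facts on root systems that were used above.

\medskip\noindent
{\bf A.1.} Take a root system of type $B_n$ or $C_n$. Put $t_\alpha=a$ on the roots proportional to $e_i\pm e_r$ $(i\neq r)$, and $t_\alpha=b$ on the others. Macdonald's identity \cite[Theorem 2.8]{M1}, together with the product formula for the Poincar\'e polynomial, states that
\[
\sum_{\sigma\in W}\sigma\Bigl(\prod_{\alpha>0}\frac{1-t_\alpha q^{\pair\alpha z}}{1-q^{\pair\alpha z}}\Bigr)
=W_n(a,b):=\prod_{r=0}^{n-1}(1+a^rb)\frac{1-a^{r+1}}{1-a}.
\]
The function $c(z)/G(z)$ is the product in parentheses for the positive roots $2(e_i\pm e_r)$, $2e_i$ of type $B_n$, with $(a,b)=(q^{-2},q^{-1})$. Hence
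\begin{equation}\label{const}
\sum_{\sigma\in W}\sigma\bigl(c(z)/G(z)\bigr)=\frac{w_{2n}(-q^{-1})}{(1-q^{-2})^n}.
\end{equation}
Type $C_n$ with $(a,b)=(-q^{-1},q^{-1})$ gives $Q_{\bf0}=w_n(-q^{-1})^2/(1+q^{-1})^n$.

\medskip\noindent
{\bf A.2.} For the latter parameters, the stabilizer of $\lam\in\Lam_n^+$ in $W$ has Poincar\'e polynomial
\[
W_\lam=W_{n_0}(a,b)\prod_{\ell\ge1}\frac{w_{n_\ell}(a)}{(1-a)^{n_\ell}}=Q_{\bf0}\,w_\lam>0 .
\]
By \cite[\S10]{M2}, the Hall--Littlewood polynomials $P_\lam=Q_\lam/W_\lam$ form a $\C$-basis of $\calR$, and
\[
\frac1{\sharp W}\int_{\fra^*}P_\lam\overline{P_\nu}\,\frac{dz}{\abs{c(z)}^2}=\frac{\delta_{\lam,\nu}}{W_\lam}.
\]
In terms of $d\mu$ this reads
\begin{equation}\label{orth}
\pair{Q_\lam}{Q_\nu}_\calR=\delta_{\lam,\nu}\,Q_{\bf0}^2\,w_\lam .
\end{equation}

\noindent
{\bf A.3.} For $\lam\in\Lam_n^+$ let $m_\lam=\sum_{\mu\in W\lam}q^{-\pair\mu z}$. Let $M$ be the set of the $2^n$ sums of distinct fundamental weights $e_1+\dots+e_i$. Every element of $\Lam_n^+$ is uniquely $\nu+2\lam$ with $\nu\in M$ and $\lam\in\Lam_n^+$. Moreover $m_\nu m_{2\lam}$ is $m_{\nu+2\lam}$ plus terms that are lower in the dominance order. So these products form a $\C$-basis of $\calR$. Since the $m_{2\lam}$ form a $\C$-basis of $\calR_0$, the family $(m_\nu)_{\nu\in M}$ is an $\calR_0$-basis of $\calR$. This is the argument of \cite[Appendix B]{HK}.

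\end{document}
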